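\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\def\tri{\triangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Spline approximation on arbitrary triangulations]
{Nonlinear 2-d spline approximation on arbitrary triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Uniform approximation by continuous piecewise linear functions on arbitrary
triangulations of a square is considered. No angle condition and no nested
structure are imposed. For H\"older continuous functions, all rates up to the
saturation order $n^{-1}$ are characterized, within a factor $n^{o(1)}$, by an
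affine invariant modulus of smoothness in which every point selects its own best
parallelogram of given area. It follows that triangulations achieve the same
rates as coverings by overlapping triangles. An example shows that this last
statement fails in every $L^p$ with $p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A basic task of nonlinear spline approximation is to identify the smoothness that
corresponds to a given rate. In two dimensions this has been done under one of two
restrictions on the partitions. Either they belong to a fixed nested hierarchy,
and then sharp angles are allowed \cite{DP,KP}, or they are nonnested but
regular, as in the work of Lind and Petrushev \cite{LP}. The problem with neither
restriction is that of free triangulations, see \cite{D,CM,MC}. In this article
we solve it, at the level of exponents and up to the saturation order, for linear
splines in the uniform norm.

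\subsection*{Setting and approximation tool}

Let $\Omega=[0,1]^2$. We write $\cS(n)$ for the set of continuous functions on
$\Omega$ that are affine on each triangle of some conforming triangulation with
at most $n$ triangles. The triangulation is otherwise arbitrary. Put
\[
S_n(f)_p:=\inf_{S\in\cS(n)}\|f-S\|_{L^p(\Omega)},\qquad S_n(f):=S_n(f)_\infty .
\]
We shall compare this with approximation on coverings. Let $E(f,K)_p$ be the
distance in $L^p(K)$ from $f$ to the affine functions, and set
\[
\tilde S_n(f)_p:=\inf\Big(\sum_j E(f,\tri_j)_p^p\Big)^{1/p},\qquad
\tilde S_n(f):=\inf\,\max_j E(f,\tri_j)_\infty .
\]
Here the infima are over all families of at most $n$ triangles with union
$\Omega$. These triangles may overlap in any way.

\subsection*{Motivation}

No linear space can describe the decay of $S_n(f)$. For instance, $x_1^2$ and
$x_2^2$ are approximated with order $n^{-2}$, and their sum only with order
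$n^{-1}$. For $f\in C^2$ one has
\begin{equation}\label{hessian}
\limsup_{n\to\infty} nS_n(f)\le c\int_\Omega\sqrt{|\det D^2f|}\,dx ,
\end{equation}
see \cite{BBLS,CM} and, for related estimates, \cite{CSX}. Mirebeau and Cohen
\cite{MC} ask which smoothness properties govern anisotropic approximation, and
they extend the $L^p$ form of the functional in (\ref{hessian}) to piecewise
smooth functions. For rough functions there are direct estimates in terms of a
hierarchy of partitions \cite{DL,KP}, but the smoothness used there depends on the
hierarchy. We look for a quantity that involves no partition at all.

For $f\in C(\Omega)$ and convex $T\subset\Omega$ let
\[
\omega_2(f,T):=\sup\{|f(y+h)-2f(y)+f(y-h)|:\ y\pm h\in T\}.
\]
For $x\in\Omega$ and $0<t\le1$ define
\[
\omega^*(f;x,t):=\inf\{\omega_2(f,T):\ T\subset\Omega
\text{ is a parallelogram of area $t$ centered at $x$}\},
\]
with $\omega^*(f;x,t):=\omega_2(f,\Omega)$ if there is no such $T$. Our modulus
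of smoothness is
\begin{equation}\label{modulus}
\omega^*(f,t)_\tau:=\|\omega^*(f;\cdot,t)\|_{L^\tau(\Omega)} .
\end{equation}
The shape of $T$ may change arbitrarily with $x$ and $t$. For a nondegenerate
quadratic polynomial, an interior point $x$, and small $t$, we have
$\omega^*(f;x,t)\sim t\sqrt{|\det D^2f|}$. Thus (\ref{modulus}) extends the
functional in (\ref{hessian}) to functions without derivatives.

\subsection*{Main results}

\begin{thm}\label{thm:main}
Let $f$ be H\"older continuous on $\Omega$ with some positive exponent.
Let $0<\alpha\le1$ and $\tau=1/\alpha$. The following are equivalent:

$(a)$ $S_n(f)=O(n^{-\beta})$ for every $\beta<\alpha$;

$(b)$ $\omega^*(f,t)_\tau=O(t^{\beta})$ for every $\beta<\alpha$;

$(c)$ $\tilde S_n(f)=O(n^{-\beta})$ for every $\beta<\alpha$.
\end{thm}

The H\"older exponent need not be related to $\alpha$. The order $n^{-1}$ is the
exact one already for nondegenerate quadratic polynomials. With $\alpha=s/2$, the
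relation $\tau=1/\alpha$ and the range of $\alpha$ are those of \cite{LP} for
linear splines, read at $p=\infty$ and with the endpoint included.

In \cite{LP} the difficulty lies in the inverse estimate. Here it lies in the
direct one, $(b)\Rightarrow(a)$. Parallelograms chosen independently at different
points may cross each other, and they have to be replaced by a single
triangulation. Even under $(c)$, superimposing the $n$ triangles may produce
$\sim n^2$ pieces and lose half of the exponent. In integral norms a loss in the
exponent does occur.

\begin{thm}\label{thm:Lp}
Let $0<p<\infty$ and $\alpha>0$. There is a H\"older continuous $f$ such that
$\tilde S_n(f)_p=O(n^{-\beta})$ for every $\beta<\alpha$, while
$S_n(f)_p\ne O(n^{-\beta})$ for some $\beta<\alpha$.
\end{thm}

Hence, for $p<\infty$, no smoothness condition that follows from the existence of
good coverings can characterize the rates on free triangulations.

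The implications $(a)\Rightarrow(c)\Rightarrow(b)$ are proved for all $\alpha>0$.
We do not know whether $(b)\Rightarrow(a)$ holds for $\alpha>1$, or whether
Theorem~\ref{thm:main} extends to splines of higher degree.

Several ingredients come from elsewhere. Taking the $L^\tau$-norm of a local
uniform modulus is the idea of the averaged moduli of Sendov and Popov \cite{SP}.
Measuring the points that are not centers of large symmetric sets is modeled on
the Macbeath regions and wet parts of convex geometry, see B\'ar\'any and Larman
\cite{BL}. We also use the nets of Haussler and Welzl \cite{HW} and the familiar
construction of a convex partition by prolonging segments until they meet earlier
ones. The disjointness of the triangles is a central issue in algorithms for
surface approximation as well \cite{AS}.

\smallskip
\noindent{\em Useful notation.}
We write $|K|$ for the area of a planar set or the length of a segment, $K^\circ$
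for the interior, and $\|\cdot\|_K$ for the uniform norm on $K$. When $f$ is
fixed, $E(K):=E(f,K)_\infty$. The members of a partition have disjoint interiors.
The letters $c$, $C$ denote positive constants whose values may change.

\section{Background}

\subsection{Local approximation}
By Whitney's theorem on the square \cite{B} and affine invariance, there is an
absolute constant $c_W$ such that
\begin{equation}\label{whitney}
\tfrac14\,\omega_2(f,T)\le E(T)\le c_W\,\omega_2(f,T)
\end{equation}
for every parallelogram $T\subset\Omega$. By compactness, $\omega^*(f;\cdot,t)$ is
lower semicontinuous, and so it is measurable.

Let $s=[u,v]$ be a segment with $E(s)\le\lambda$ and let $P$ be affine. Comparing
$P$ with the best affine approximation on $s$ gives
\begin{align}
\|f-P\|_s&\le\max\{|f-P|(u),|f-P|(v)\}+2\lambda,\label{interp}\\
\|f-P\|_s&\le 2r\big(\|f-P\|_{s'}+\lambda\big)+\lambda\label{extrap}
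\end{align}
for every segment $s'\subset s$ with $|s'|\ge|s|/r$.

\subsection{Nets}\label{sec:nets}
We need the following case of the $\eps$-net theorem (\cite{HW}, see also
\cite[Chapter~10]{M}). If $\lambda$ is a Borel measure on $\Omega$ of total mass
at most $r$, $r\ge2$, then some set of at most $cr\log r$ points of $\Omega$ meets
every open triangle $\tri$ with $\lambda(\tri)\ge1$.

\subsection{Convex partitions}\label{sec:convex}
Suppose $\Omega$ is partitioned into $n$ convex polygons $K$ with
$E(K)\le\lambda$. Then $\|f-S\|_\Omega\le2\lambda$ for some $S\in\cS(cn)$. Indeed,
every vertex of the partition other than a corner of $\Omega$ has degree at least
three, so Euler's formula gives $O(n)$ edges. Join an interior point of each $K$
to all vertices on $\partial K$, and interpolate $f$ on the resulting
triangulation.

\section{Direct and inverse estimates}

We begin with the inverse estimate.

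\begin{thm}\label{thm:inverse}
Let $f\in C(\Omega)$ and let $\Omega$ be the union of $n$ triangles $\tri$ with
$E(\tri)\le\eps$. Then
\[
|\{x\in\Omega:\ \omega^*(f;x,t)>4\eps\}|\le 3nt\log(e/t),\qquad 0<t\le1 .
\]
\end{thm}

\begin{proof}
Let $x\in\tri$ have barycentric coordinates $\lambda_1\le\lambda_2\le\lambda_3$.
The points whose first two coordinates differ from $\lambda_1$, $\lambda_2$ by at
most $\lambda_1/2$, $\lambda_2/2$ form a parallelogram in $\tri$. It is centered at
$x$ and has area $2|\tri|\lambda_1\lambda_2$. If this area is at least $t$, then
$\omega^*(f;x,t)\le4\eps$ by (\ref{whitney}). For each of the three pairs of
coordinates, the part of $\tri$ where $2|\tri|\lambda_i\lambda_j<t$ has area at most
\[
2|\tri|\cdot|\{(u,v)\in[0,1]^2:\ 2|\tri|uv<t\}|\le t\log(e/t),
\]
because $2|\tri|\le1$.
\end{proof}

Now let $f\in\Lip\gamma$, $0<\gamma\le1$. For $0<\eps<1$ put
$\rho:=\eps^{2/\gamma}$. Let $a_\eps(x)$ be the largest area of a parallelogram
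$T\subset\Omega$ centered at $x$ with $E(T)\le\eps$, provided there is one of area
greater than $\rho^2$. Otherwise let $a_\eps(x):=\rho^2$. This function is upper
semicontinuous, and $\rho^2\le a_\eps\le1$. Define
\[
V(\eps):=\int_\Omega\frac{dx}{a_\eps(x)},\qquad
N(\eps):=\min\{n:\ \|f-S\|_\Omega\le\eps\text{ for some }S\in\cS(n)\}.
\]
Uniform meshes give $N(\eps)\le c\eps^{-2/\gamma}$. Our direct estimate is a
recursion between two tolerances.

\begin{thm}\label{thm:direct}
Let $f\in\Lip\gamma$ and $0<\delta<1/2$. There is $C=C(\gamma,\delta)$ such that
for all sufficiently small $\eps$
\begin{equation}\label{direct}
N(C\eps)\le\eps^{-\delta}\Big(\log\frac1\eps\Big)^C
\Big(\eps^{-2\delta}V(\eps)+N(\eps^{1-\delta})\Big).
\end{equation}
\end{thm}

This is proved in \S\ref{sec:proof}. We first derive the characterization.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $f$ is not affine. Clearly $(a)$ implies $(c)$.

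Assume $(c)$ and let $0<\beta<\alpha$. Theorem~\ref{thm:inverse} gives
\[
|\{\omega^*(f;\cdot,t)>\eps\}|\le\min\{1,\ c\eps^{-1/\beta}t\log(e/t)\},\qquad\eps>0 .
\]
We integrate this against $\tau\eps^{\tau-1}d\eps$. Since $\tau<1/\beta$, we obtain
$\omega^*(f,t)_\tau\le c(t\log(e/t))^\beta$, and $(b)$ follows.

Assume $(b)$ and let $0<\beta<\alpha$. For small $\eps$, (\ref{whitney}) shows that
$a_\eps(x)<t$ implies $\omega^*(f;x,t)\ge\eps/c_W$. By Chebyshev's inequality,
\[
V(\eps)=1+\int_{\rho^2}^1|\{a_\eps<t\}|\,\frac{dt}{t^2}
\le1+c\eps^{-\tau}\int_{\rho^2}^1t^{\beta\tau-2}\,dt
\le c\eps^{-\tau}\rho^{-2(1-\beta\tau)} .
\]
Letting $\beta\to\alpha$, we find $V(\eps)\le\eps^{-\tau-o(1)}$. The number
\[
\theta:=\limsup_{\eps\to0}\frac{\log N(\eps)}{\log(1/\eps)}
\]
is finite, and (\ref{direct}) yields
$\theta\le\max\{\tau+3\delta,\ \delta+(1-\delta)\theta\}$. Thus either
$\theta\le\tau+3\delta$ or $\theta\le1\le\tau$. As $\delta$ is arbitrary,
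$\theta\le\tau$, which is $(a)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:direct}}\label{sec:proof}

We first cut $\Omega$ into few convex polygons along segments on which $f$ is
nearly affine. A maximum principle shows that on a triangle of this kind $f$ is
nearly affine too. On a quadrilateral it may still be strongly twisted, like
$x_1x_2$. The cost of a quadrilateral will turn out to be proportional to its
twist, and the twist will be controlled by a triangulation that is good for the
coarser tolerance $\eps^{1-\delta}$.

\subsection{Setting}

In this section the constants depend only on $\gamma$ and $\delta$. Put
\[
M:=\eps^{-\delta},\quad\eta:=M\eps,\quad L:=\log(1/\eps),\quad
J:=\lceil4/(\gamma\delta)\rceil,\quad\kappa:=2J+6 .
\]
Then $\rho^2M^J\ge1$. We take $\eps$ so small that $M\ge100+\kappa$ and
\begin{equation}\label{holder}
|f(x)-f(y)|\le\eps\quad\text{whenever}\quad|x-y|\le2\rho .
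\end{equation}
Write $a:=a_\eps$. For each $x\in\Omega$ fix a parallelogram $T_x$ centered at $x$
with
\[
|T_x|=a(x),\qquad E(T_x\cap\Omega)\le\eps .
\]
We take $T_x\subset\Omega$ if $a(x)>\rho^2$, and a square of side $\rho$ otherwise.

Fix a triangulation $\cT$ with $N(\eta)$ triangles and a continuous function $g$,
affine on each of them, with $\|f-g\|_\Omega\le\eta$. We use two measures:
\[
d\mu:=\frac{dx}{a(x)},\qquad
d\nu:=\sum_e\frac{ds_e}{\rho+\dist(\cdot,\partial e)} .
\]
The sum is over the edges $e$ of $\cT$, $ds_e$ is length on $e$, and $\partial e$ is
the pair of endpoints. Then $\mu(\Omega)=V(\eps)$ and $\nu(\Omega)\le cLN(\eta)$. Set
\[
W:=M^2V(\eps)+N(\eta),
\]
so that $\log W\le cL$. By \S\ref{sec:nets} there is a set $X\subset\Omega$ with
$\#X\le cL^2W$ that contains the vertices of $\cT$ and satisfies
\begin{equation}\label{net}
M^2\mu(\tri)+\nu(\tri)<1\quad\text{for each open triangle $\tri$ disjoint from $X$.}
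\end{equation}

\begin{defn}
A segment $s\subset\Omega$ is {\em flat} if $E(s)\le2\eps$. A {\em cell} is a convex
polygon $F\subset\Omega$ with $F^\circ\cap X=\emptyset$, together with a division of
$\partial F$ into flat segments, called its {\em sides}. Adjacent sides may be
collinear. An {\em $m$-cell} has at most $m$ sides. A {\em quadrilateral cell} has
four sides and all its angles are less than $\pi$. A {\em chord} of $F$ is the
intersection of $F$ with a line that meets $F^\circ$.
\end{defn}

A flat chord cuts an $m$-cell into two $(m+1)$-cells and increases the total number
of sides by at most four.

We shall use one more elementary fact. Let $\ell,\ell'$ be flat chords of a cell
$F$, both joining a side $b$ to a side $b'$. Orient them from $b$ to $b'$. Suppose
that the part of $F$ to the left of one chord and to the right of the other has
interior points. Then
\begin{equation}\label{between}
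\parbox{0.8\textwidth}{this part is a $3$-cell or a quadrilateral cell, its vertices
lie on $\ell\cup\ell'$, and it is a $3$-cell if $\ell$ and $\ell'$ meet.}
\end{equation}

For a convex polygon $K\subset\Omega$, let $\cN(K)$ be the least number of convex
polygons $K'$ with $E(K')\le(\kappa+5)\eps$ into which $K$ can be partitioned. This
quantity is monotone under inclusion and subadditive over partitions. Our aim is to
estimate $\cN(\Omega)$.

\begin{lem}\label{lem:thin}
Let a convex polygon $K\subset\Omega$ lie in a strip of width $2\rho$, and let
$\partial K$ consist of $m$ segments $s$ with $E(s)\le\lambda$. Then $K$ can be
partitioned into at most $m$ convex polygons $K'$ with $E(K')\le\lambda+\eps$.
In particular, $\cN(F)\le m$ for every $m$-cell $F$ with $|F|\le\rho^2$.
\end{lem}

\begin{proof}
Regard the strip as horizontal and cut $K$ by vertical lines through the ends of the
segments on its lower boundary. On each piece extend the affine approximation from
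the lower segment so that it is constant on vertical lines, and use (\ref{holder}).
A convex set of minimal width $w$ has area at least $w^2/2$, which gives the last
claim.
\end{proof}

\subsection{A maximum principle and flat chords}

The two lines through $x$ parallel to the sides of $T_x$ divide $T_x^\circ$ into four
open {\em quadrants}. If one point is chosen in each quadrant, then $x$ is interior to
the convex hull of the four points.

For every $x\in\Omega^\circ$ we fix four {\em targets} $y$, one in each quadrant, so
that each of them satisfies
\begin{equation}\label{target}
y\notin\Omega^\circ,\quad\text{or}\quad y\in X,\quad\text{or}\quad a(y)\ge Ma(x).
\end{equation}
This is possible. If a quadrant lies in $\Omega^\circ$ and $a<Ma(x)$ on it, then it
contains an open triangle of area $a(x)/8$ with $M^2\mu\ge M/8>1$. This triangle meets
$X$ by (\ref{net}). Note that the third alternative in (\ref{target}) can occur at most
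$J$ times in succession.

\begin{lem}\label{lem:max}
Let $K\subset\Omega$ be a convex polygon with $K^\circ\cap X=\emptyset$ and let $P$ be
affine. Then
\[
\|f-P\|_K\le\|f-P\|_{\partial K}+2(J+1)\eps .
\]
If $K$ is a cell, then $\|f-P\|_K\le\max_v|f-P|(v)+\kappa\eps$, where $v$ runs over the
ends of its sides. In particular, $\cN(K)=1$ for every $3$-cell.
\end{lem}

\begin{proof}
Let $x\in K^\circ$ have targets $y_1,\dots,y_4$. Put $z_i:=y_i$ if $y_i\in K^\circ$.
Otherwise let $z_i$ be the point of $[x,y_i]$ on $\partial K$. Then $x$ lies in the
convex hull of the points $z_i\in T_x\cap\Omega$. Since $E(T_x\cap\Omega)\le\eps$,
\[
|f-P|(x)\le\max_i|f-P|(z_i)+2\eps .
\]
If the maximum is attained at some $z_i\in K^\circ$, then $a(z_i)\ge Ma(x)$ by
(\ref{target}), and we repeat the argument at $z_i$. After at most $J+1$ steps we reach
$\partial K$. The second claim follows from (\ref{interp}), and the third by
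interpolating at the three vertices.
\end{proof}

\begin{lem}\label{lem:chord}
Let $F$ be a cell and let $G\subset F$ be a convex polygon with $|G|\ge|F|/M$. Then some
flat chord of $F$ cuts $G$ into two parts, each of area at most $\frac{35}{36}|G|$.
\end{lem}

\begin{proof}
Let $\tri_0\subset G$ be a triangle of largest area, so that $|\tri_0|\ge|G|/4$. Take its
centroid as the origin and put $\tri:=\frac12\tri_0^\circ$. For $x\in\tri$ we have
$x+\tri\subset G$. A line through the centroid of a triangle leaves at least $4/9$ of its
area on either side. Hence every line through $x$ leaves at least $|G|/36$ of the area of
$G$ on either side.

By (\ref{net}), $\mu(\tri)<M^{-2}$. So there is $x\in\tri$ with
\[
|T_x|=a(x)>M^2|\tri|\ge M|F|/16>6|F|\ge|F-F| ,
\]
where the last step is the planar Rogers--Shephard inequality. Choose $h\in T_x-x$ outside
$F-F$. Then $x\pm h\notin F$. The chord through $x$ in the direction $h$ therefore lies in
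$T_x\cap\Omega$, and it is flat.
\end{proof}

\begin{lem}\label{lem:peel}
Let $F$ be a cell and let $G\subset F$ be an $m$-cell. Suppose that every flat chord of $F$
that meets $G^\circ$ cuts $G$ into two parts, at least one of which has $\cN\le\Lambda$.
Then there is an $(m+cL)$-cell $G'\subset G$ with $|G'|\le|F|/M$ and
\[
\cN(G)\le cL\Lambda+\cN(G').
\]
\end{lem}

\begin{proof}
Start with $G$. While the current cell has area greater than $|F|/M$, cut it by the chord
from Lemma~\ref{lem:chord}. One of the two pieces has $\cN\le\Lambda$. Discard it and
continue with the other. This stops after at most $c\log M\le cL$ steps.
\end{proof}

\subsection{Subdivision of $\Omega$ into cells}

\begin{lem}\label{lem:skeleton}
The square $\Omega$ can be partitioned into cells with at most $cL^2W$ sides in all, so that
each cell has at most $cL$ sides or has area at most $\rho^2$.
\end{lem}

\begin{proof}
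{\em Step 1: the boundary.} Let $I$ be a nonflat segment of the bottom side of $\Omega$. Then
$|I|\ge\rho$ by (\ref{holder}). Let $x\in I\times[0,\rho]$ and $a(x)>\rho^2$. Then
$T_x\subset[0,1]\times[0,2\rho]$. By (\ref{holder}), the projection of $T_x$ onto the bottom
side is flat, so it does not contain $I$. It is centered at a point of $I$, and hence is
shorter than $2|I|$. Thus $a\le4\rho|I|$ on $I\times[0,\rho]$, and
$\mu(I\times[0,\rho])\ge1/4$.

Divide the side from left to right into longest possible flat segments. The union of two
consecutive ones is not flat, so there are at most $8V(\eps)+1$ of them. We treat the other
sides of $\Omega$ likewise.

{\em Step 2: the interior.} Let $Y$ be the smallest set that contains $X\cap\Omega^\circ$ and
contains all targets in $\Omega^\circ$ of its own points. By the remark after (\ref{target}),
$\#Y\le4^{J+1}\#X$.

Start with $\Gamma:=\partial\Omega\cup Y$ and run through all pairs consisting of a point
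$x\in Y$ and one of its targets $y$. If $\Gamma$ already contains an initial piece of $[x,y]$,
do nothing. Otherwise add to $\Gamma$ the part of $[x,y]$ from $x$ to its next point on
$\Gamma$. Such a point exists because $y\in Y$ or $y\notin\Omega^\circ$. The added segment lies
in $T_x\cap\Omega$, so it is flat.

Together with the division points from Step 1, this gives a plane graph with flat edges and at
most $c(\#Y+V(\eps))\le cL^2W$ vertices. Its number of edges is of the same order. From each
point of $Y$ there are edges leading into all four quadrants. Every other vertex in
$\Omega^\circ$ is interior to one of the added segments. Hence no face has an angle greater than
$\pi$, and all faces are convex. They are cells since $X\subset\Gamma$.

{\em Step 3: the number of sides.} Choose an integer $D\le cL$ with $(35/36)^D\le\rho^2$. We
perform $D$ rounds. In each round, every cell that has more than $D$ sides and area greater than
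$\rho^2$ is cut by Lemma~\ref{lem:chord} with $G=F$. After the last round no such cell remains.
One round multiplies the total number of sides by at most $1+4/D$, so the total grows by a factor
of at most $e^4$.
\end{proof}

\subsection{Subdivision of quadrilaterals}

The next lemma shows that the twist of a quadrilateral is subadditive, up to a logarithm, under
cuts between two opposite sides.

\begin{lem}\label{lem:strips}
Let $b,b'$ be opposite sides of a quadrilateral cell $Q$. Call a flat segment joining $b$ to $b'$
a {\em transversal}. Then $Q$ can be cut by noncrossing transversals into cells $Q_i$ such that
\begin{equation}\label{twist}
\sum_i\big(1+E(Q_i)/\eps\big)\le cL\big(1+E(Q)/\eps\big)
\end{equation}
and each $Q_i$ either has $\cN(Q_i)\le4$ or is a {\em gap}. By a gap we mean a quadrilateral cell
containing no transversal except the two that bound it.
\end{lem}

\begin{proof}
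Put $H:=E(Q)$. Among the triangles spanned by three vertices of $Q$ choose one of largest area.
Interchanging $b$ and $b'$ if necessary, we may assume that $b$ is one of its sides. Subtract from
$f$ its affine interpolant at these three vertices. The barycentric coordinates of the fourth vertex
are at most $1$ in modulus, so $|f|\le4H$ there.

Let $\xi$ be the distance to the line of $b$, which is affine on $Q$. Parametrize $b$ and $b'$
affinely by $p(s)$ and $q(t)$, $0\le s,t\le1$. We do this so that $[p(0),q(0)]$ and $[p(1),q(1)]$ are
the other two sides and $\xi(t):=\xi(q(t))>0$ is nondecreasing. Let $u(t)$ be the affine function that
agrees with $f(q(t))$ at $t=0,1$. Then $|u|\le4H$ and $|u'|\le4H$. By (\ref{interp}),
\[
|f(p(s))|\le4\eps,\qquad|f(q(t))-u(t)|\le4\eps .
\]

Identify a transversal $[p(s),q(t)]$ with the point $(s,t)$. The transversals form a closed subset of
$[0,1]^2$ that contains $(0,0)$ and $(1,1)$. Let $Z$ be a maximal chain in this set for the
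coordinatewise order. Then $Z$ is closed and contains these two points.

Let $Q'$ be the cell between two elements $(s,t)\le(s',t')$ of $Z$, and put
$P:=u(t')\,\xi/\xi(t')$. We have $|f-P|\le4\eps$ at $p(s)$, $p(s')$, $q(t')$, and
\[
|f-P|(q(t))\le4\eps+|u(t)-u(t')|+|u(t')|\Big(1-\frac{\xi(t)}{\xi(t')}\Big).
\]
Therefore Lemma~\ref{lem:max} gives
\begin{equation}\label{phi}
E(Q')\le\varphi(t')-\varphi(t)+(\kappa+4)\eps,\qquad
\varphi(t):=4H\big(t+\log\xi(t)\big).
\end{equation}

On $\{\xi(t)\ge\rho\}$ the nondecreasing function $\varphi$ has variation at most $cLH$. Divide this
set into at most $cL(1+H/\eps)$ closed intervals, on each of which $\varphi$ varies by at most $\eps$.
Add the interval $\{\xi(t)\le\rho\}$ to the list. For each listed interval select the first and the
last element of $Z$ whose coordinate $t$ belongs to it, if there are any. Cut $Q$ along the selected
transversals.

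At most two of the resulting pieces have $\xi(t)<\rho$, and for them we use $E(Q')\le H$. Summing
(\ref{phi}) over the others gives (\ref{twist}).

Finally, let $Q'$ be a piece. If $t$ and $t'$ lie in a common listed interval, then $\cN(Q')\le4$, by
(\ref{phi}) or by Lemma~\ref{lem:thin}. Otherwise no element of $Z$ lies strictly between $(s,t)$ and
$(s',t')$. By the maximality of $Z$, no transversal does. So $Q'$ is a gap or a $3$-cell.
\end{proof}

\subsection{Use of the coarse triangulation}

A cell may be crossed by very many triangles of $\cT$. We show that $g$ can nevertheless bend only a
little across most of them.

\begin{lem}\label{lem:coarse}
Every $m$-cell $F$ is the union of at most $cm^2$ convex polygons $D$ with $E(D)\le cm\eta$.
\end{lem}

\begin{proof}
Triangulate $F$ from an interior point that lies on no line containing an edge of $\cT$. By
(\ref{net}),
\begin{equation}\label{nuF}
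\nu(F^\circ)\le m .
\end{equation}
No vertex of $\cT$ lies in $F^\circ$. So the edges of $\cT$ that meet $F^\circ$ cut out noncrossing
chords of $F$, which we call {\em mesh chords}.

For each pair of sides $b,b'$ consider the family of mesh chords that join $b$ to $b'$. Let $\xi$ be
the affine function that equals, on $F$, the distance to the line of $b$. List the family in its
natural order as $\ell_k=[p_k,q_k]$, with $p_k\in b$ and $q_k\in b'$, choosing the direction so that
$\xi(q_k)$ is nonincreasing. We mark the following chords:
\begin{itemize}
\item the first and the last one;
\item the last one with $\xi(q_k)\ge\rho$, and its successor;
\item every one with $\nu(\ell_k)>1/4$, and its predecessor.
\end{itemize}
A chord belongs to at most four families. By (\ref{nuF}), at most $cm^2$ chords are marked in all, and
they cut $F$ into at most $cm^2$ convex polygons $D$.

If no mesh chord meets $D^\circ$, then $D$ lies in a triangle of $\cT$, and $E(D)\le\eta$. Otherwise an
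unmarked chord meets $D^\circ$. Let $\ell_i$ and $\ell_j$, $j\ge i+2$, be the nearest marked chords on
its two sides in one of its families. Then $D$ is contained in the part $R$ of $F$ between $\ell_i$ and
$\ell_j$. If $\xi(q_j)<\rho$, then $\xi(q_i)<\rho$ by the marking rule. In this case
Lemma~\ref{lem:thin} divides $R$ into at most four polygons with $E\le2\eta$.

In the remaining case, the marking rule gives
\[
|\ell_k|\ge\xi(q_k)\ge\rho\quad\text{and}\quad\nu(\ell_k)\le1/4\qquad\text{for }i<k\le j .
\]
Subtracting an affine function from $f$ and $g$, we may assume that $|f|\le2\eps$ on $b$. Then
$|g|\le2\eta$ on $b$. On the edge $e_k$ of $\cT$ that contains $\ell_k$ we can write
$g=g(p_k)+\sigma_k\xi$ with a constant $\sigma_k$.

Let $i<k\le j$. No mesh chord passes between $\ell_{k-1}$ and $\ell_k$. Hence $e_{k-1}$ and $e_k$ are
edges of one triangle, and they have a common endpoint $v$. Evaluating $g$ at $v$ gives
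\begin{equation}\label{slope}
|\sigma_k-\sigma_{k-1}|\,|\xi(v)|\le4\eta .
\end{equation}
By the definition of $\nu$,
\[
\frac14\ge\nu(\ell_k)\ge\frac{|\ell_k|}{\rho+|v-p_k|+|\ell_k|}
\ge\frac{|\ell_k|}{|v-p_k|+2|\ell_k|} .
\]
Thus $|v-p_k|\ge2|\ell_k|$, and so
\[
\frac{\xi(q_k)}{|\xi(v)|}=\frac{|\ell_k|}{|v-p_k|}\le2\nu(\ell_k).
\]
We combine this with (\ref{slope}), (\ref{nuF}), and $\xi(q_j)\le\xi(q_k)$ to obtain
\[
|\sigma_j-\sigma_i|\,\xi(q_j)\le\sum_{k=i+1}^j|\sigma_k-\sigma_{k-1}|\,\xi(q_k)
\le8\eta\sum_{k=i+1}^j\nu(\ell_k)\le8m\eta .
\]
Consequently $|f-\sigma_i\xi|\le(3+8m)\eta$ on $\ell_i\cup\ell_j$. The rest of $\partial R$ consists of
flat segments that join the ends of these two chords. Now (\ref{interp}) and Lemma~\ref{lem:max} give
$E(R)\le cm\eta$.
\end{proof}

\subsection{Completion of the proof}

For a cell $F$ put
\[
w(F):=1+\min\{E(F),\eta\}/\eps .
\]

\begin{prop}\label{prop:cell}
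For $j=0,1,\dots,J$ there is a constant $C_j$ such that every $m$-cell $F$ with $|F|\le\rho^2M^j$
satisfies
\[
\cN(F)\le(mL)^{C_j}w(F).
\]
\end{prop}

\begin{proof}
For $j=0$ this is Lemma~\ref{lem:thin}. Assume it for some $j<J$, and consider cells of area at most
$\rho^2M^{j+1}$.

\smallskip
{\em Case 1: a quadrilateral cell $Q$.} We claim that
\begin{equation}\label{quad}
\cN(Q)\le L^C\big(1+E(Q)/\eps\big).
\end{equation}
Apply Lemma~\ref{lem:strips} to $Q$ and a pair of opposite sides $b,b'$. Then apply it to each resulting
gap $F$ and its other pair of sides $d,d'$. By (\ref{twist}), used twice, it suffices to prove
(\ref{quad}) for each gap $G\subset F$ of the second subdivision.

Let $\ell$ be a flat chord of $F$ that meets $G^\circ$. Since $F$ is a gap, $\ell$ does not join $b$ to
$b'$. If $\ell$ joins two adjacent sides of $F$, it cuts a $3$-cell off $F$, and this $3$-cell contains
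one of the two parts of $G$. Otherwise $\ell$ joins $d$ to $d'$. As $G$ is a gap, $\ell$ is not contained
in $G$, so it crosses one of the two transversals that bound $G$. By (\ref{between}), one of the two parts
of $G$ again lies in a $3$-cell.

Thus Lemma~\ref{lem:peel} applies with $\Lambda=1$. It gives $\cN(G)\le cL+\cN(G')$, where $G'\subset G$
is a $cL$-cell of area at most $\rho^2M^j$. The induction hypothesis and $w(G')\le1+E(G)/\eps$ yield
(\ref{quad}).

\smallskip
{\em Case 2: an arbitrary $m$-cell $F$.} Let $D_1,\dots,D_r$, $r\le cm^2$, be the polygons from
Lemma~\ref{lem:coarse}. Choose affine functions $P_i$ with $\|f-P_i\|_{D_i}\le cm\eta$. Every flat chord
$\ell$ of $F$ meets some $D_i$ in a segment of length at least $|\ell|/r$. For this $i$, (\ref{extrap})
gives
\begin{equation}\label{label}
\|f-P_i\|_\ell\le cm^3\eta .
\end{equation}
Assign to $\ell$ a {\em label} consisting of such an index $i$ and a pair of sides joined by $\ell$. There
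are at most $cm^4$ labels. For each label that occurs, choose one chord carrying it. The chosen chords cut
$F$ into at most $cm^8$ cells $G$, each with at most $cm^4$ sides.

Fix such a $G$. Let $\ell$ be a flat chord of $F$ that meets $G^\circ$, and let $\ell'$ be the chosen chord
with the same label. The cell $G$ lies on one side of $\ell'$, say to the left. By (\ref{between}), the part
of $G$ to the right of $\ell$ is contained in a $3$-cell or a quadrilateral cell $Q\subset F$ with vertices
on $\ell\cup\ell'$. Both chords satisfy (\ref{label}) with the same $P_i$, so Lemma~\ref{lem:max} gives
$E(Q)\le cm^3\eta$. Also $E(Q)\le E(F)$. Hence, by (\ref{quad}),
\[
\cN(Q)\le cm^3L^Cw(F).
\]
We apply Lemma~\ref{lem:peel} with this bound as $\Lambda$. The remaining cell $G'$ has at most $c(m^4+L)$
sides, its area is at most $\rho^2M^j$, and $w(G')\le w(F)$. The induction hypothesis now gives
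$\cN(G)\le(mL)^Cw(F)$. Summing over $G$ completes the induction.
\end{proof}

Since $\rho^2M^J\ge1$, Proposition~\ref{prop:cell} with $j=J$ applies to every cell, and $w(F)\le1+M$.
Take the partition from Lemma~\ref{lem:skeleton}. We use the proposition for the cells with at most $cL$
sides, and Lemma~\ref{lem:thin} for those of area at most $\rho^2$. This gives $\cN(\Omega)\le L^CMW$.
By \S\ref{sec:convex},
\[
N\big(2(\kappa+5)\eps\big)\le L^CM\big(M^2V(\eps)+N(\eta)\big),
\]
which is (\ref{direct}). Theorem~\ref{thm:direct} is proved. \qed

\section{Approximation in $L^p$: proof of Theorem~\ref{thm:Lp}}

The example consists of two families of thin bands that cross on a set of very small area. A covering can
follow both families through the crossings. A triangulation can follow only one of them through each
crossing. In this section the constants may depend on $p$ and $\alpha$.

Fix an integer $r\ge1$ with $(r+1)\alpha p\ge1$. For an integer $m\ge2$ put
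\[
K:=m^r,\qquad\zeta:=(mK)^{-\alpha p}\le1/m .
\]
For $1\le i\le m$ let
\[
G_i:=\Big[\frac{i-1}m,\frac{i-\zeta}m\Big],\qquad B_i:=\Big[\frac{i-\zeta}m,\frac im\Big].
\]
Let $\phi_m$ vanish on each $G_i$, and on each $B_i$ let it consist of $K$ adjacent congruent symmetric hat
functions of height one. Set $u_m(x):=\phi_m(x_1)+\phi_m(x_2)$.

\begin{lem}\label{lem:weave}
Let $S$ be affine on each component of the complement in $\Omega$ of $n$ pairwise noncrossing segments.
If $n\le m^2K/80$, then $\|u_m-S\|_{L^p(\Omega)}^p\ge c\zeta$.
\end{lem}

\begin{proof}
Consider a square $B_i\times B_l$. It cannot happen that one segment joins the interiors of its left and
right sides while another joins the interiors of its top and bottom sides. By symmetry, we may assume that
for at least $m^2/2$ of these squares there is no segment of the first kind. For each such square call the
rectangle $G_i\times B_l$ {\em stopped}.

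Fix a segment. We claim that its parts inside stopped rectangles have horizontal projections of total length
at most $5/m$. Suppose it meets only one of the rows $[0,1]\times B_l$. Then it enters at most one stopped
rectangle, and the claim holds. Otherwise its vertical extent $h$ is at least $1/(2m)$. It then meets at most
$hm+2\le5hm$ rows, and its slope is at least $h$ in modulus. So the total length is at most
$5hm\cdot\zeta/(mh)\le5/m$.

Consider the vertical sections $\{x_1\}\times B_l$ of the stopped rectangles, measured by $dx_1$. Their total
measure is at least $m/4$. The integral of the number of segments crossing a section is at most
$5n/m\le mK/16$. Hence the sections crossed by at most $K/2$ segments have measure at least $m/8$. On almost
every such section, $u_m=\phi_m(x_2)$ and $S$ is affine over the base of at least $K/2$ hats. Each of these hats
contributes at least $c\zeta/(mK)$ to $\int|u_m-S|^p\,dx_2$. The lemma follows.
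\end{proof}

Take $m_j:=2^{j!}$ and write $K_j$, $\zeta_j$ for the corresponding parameters. Put $n_j:=m_jK_j$, so that
$\zeta_j^{1/p}=n_j^{-\alpha}$ and $n_{j-1}=n_j^{1/j}$. Extend $\phi_m$ by zero outside $[0,1]$ and define
\[
\Phi(s):=\sum_{j\ge1}m_j^{-\alpha/2}\phi_{m_j}(2^js-1),\qquad f(x):=\Phi(x_1)+\Phi(x_2).
\]
The terms of $\Phi$ are supported in the nonoverlapping intervals $I_j:=[2^{-j},2^{1-j}]$. The hats of the $j$th
term have height $m_j^{-\alpha/2}$ and width at least $m_j^{-C}$. Hence $f$ is H\"older continuous.

\smallskip
{\em The estimate for coverings.} Let $f_j$ be formed from the first $j$ terms of $\Phi$. It is affine on each
rectangle of a grid with at most $cn_j^2$ rectangles, and $\|f-f_{j-1}\|_{L^p}\le cn_j^{-\alpha}$. Therefore
\begin{equation}\label{cover1}
\tilde S_n(f)_p\le cn_j^{-\alpha}\qquad\text{for }n\ge Cn_{j-1}^2 .
\end{equation}

Next cover $\Omega$ by the strips $[0,1]\times I$ and $I\times[0,1]$, where $I$ runs over the halves of the bases
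of the hats of the $j$th term, and by the at most $(m_j+1)^2$ rectangles that remain. This covering has at most
$cn_j$ members and multiplicity at most two almost everywhere.

On the remaining rectangles, $f_j-f_{j-1}$ vanishes. On each strip it differs from an affine function by at most
one, and only on a subset of relative area at most $\zeta_j$. The $p$th powers of these errors add up to at most
$2\zeta_j^2$. Intersect the covering with the grid of $f_{j-1}$ and halve all rectangles into triangles. Since
$\|f-f_j\|_{L^p}\le cn_{j+1}^{-\alpha}\le cn_j^{-2\alpha}$, we obtain
\begin{equation}\label{cover2}
\tilde S_n(f)_p\le cn_j^{-2\alpha}\qquad\text{for }n\ge Cn_{j-1}^2n_j .
\end{equation}
Use (\ref{cover1}) for $Cn_{j-1}^2\le n<Cn_{j-1}^2n_j$ and (\ref{cover2}) for $Cn_{j-1}^2n_j\le n<Cn_j^2$. This gives
$\tilde S_n(f)_p\le n^{-\alpha+o(1)}$.

\smallskip
{\em The estimate for triangulations.} On $I_j\times I_j$ the function $f$ is a rescaled copy of
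$m_j^{-\alpha/2}u_{m_j}$. A triangulation with $n$ triangles has at most $3n$ edges. So, for
$n=\lfloor m_j^{r+2}/240\rfloor$ and large $j$, Lemma~\ref{lem:weave} gives
\[
S_n(f)_p\ge c\,2^{-2j/p}m_j^{-\alpha/2}n_j^{-\alpha}=n^{-\alpha\frac{2r+3}{2r+4}-o(1)} .
\]
This proves Theorem~\ref{thm:Lp}. \qed

\begin{thebibliography}{99}

\bibitem{AS} P. K. Agarwal and S. Suri, Surface approximation and geometric partitions,
SIAM J. Comput. 27 (1998), 1016--1035.

\bibitem{BBLS} V. Babenko, Y. Babenko, A. Ligun, and A. Shumeiko, On asymptotical behavior of the optimal
linear spline interpolation error of $C^2$ functions, East J. Approx. 12 (2006), 71--101.

\bibitem{BL} I. B\'ar\'any and D. G. Larman, Convex bodies, economic cap coverings, random polytopes,
Mathematika 35 (1988), 274--291.

\bibitem{B} Yu. A. Brudnyi, A multidimensional analog of a theorem of Whitney,
Math. USSR-Sb. 11 (1970), 157--170.

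\bibitem{CSX} L. Chen, P. Sun, and J. Xu, Optimal anisotropic meshes for minimizing interpolation errors in
$L^p$-norm, Math. Comp. 76 (2007), 179--204.

\bibitem{CM} A. Cohen and J.-M. Mirebeau, Adaptive and anisotropic piecewise polynomial approximation, in:
Multiscale, Nonlinear and Adaptive Approximation, Springer, 2009; arXiv:1101.1587.

\bibitem{DP} O. Davydov and P. Petrushev, Nonlinear approximation from differentiable piecewise polynomials,
SIAM J. Math. Anal. 35 (2003), 708--758.

\bibitem{DL} S. Dekel and D. Leviatan, Adaptive multivariate approximation using binary space partitions and
geometric wavelets, SIAM J. Numer. Anal. 43 (2005), 707--732.

\bibitem{D} R. A. DeVore, Nonlinear approximation, Acta Numer. 7 (1998), 51--150.

\bibitem{HW} D. Haussler and E. Welzl, $\eps$-nets and simplex range queries,
Discrete Comput. Geom. 2 (1987), 127--151.

\bibitem{KP} B. Karaivanov and P. Petrushev, Nonlinear piecewise polynomial approximation beyond Besov spaces,
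Appl. Comput. Harmon. Anal. 15 (2003), 177--223.

\bibitem{LP} M. Lind and P. Petrushev, Nonlinear nonnested 2-d spline approximation, arXiv:1506.07510.

\bibitem{M} J. Matou\v sek, Lectures on Discrete Geometry, Springer, 2002.

\bibitem{MC} J.-M. Mirebeau and A. Cohen, Anisotropic smoothness classes: from finite element approximation to
image models, J. Math. Imaging Vision 38 (2010), 52--69; arXiv:1101.1321.

\bibitem{SP} Bl. Sendov and V. A. Popov, The Averaged Moduli of Smoothness, Wiley, 1988.

\end{thebibliography}

\end{document}
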